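# A short proof of a Hasse principle for Mordell–Weil groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Banaszak's theorem that linear dependence over $\mathbb Z$ in a Mordell–Weil group is detected by reduction maps, provided the generators are independent over the endomorphism ring. The proof uses no result on the support problem or on the orders of reduced points.

## 1. Introduction

Throughout, $F$ is a number field, $A/F$ is an abelian variety, and $\mathcal R=\operatorname{End}_F(A)$. At a prime $v$ of good reduction, with residue field $k_v$, we have the homomorphism
$$r_v:A(F)\to A_v(k_v).$$
In 2002 W. Gajda asked whether a point must belong to a subgroup of $A(F)$ if it does so modulo almost all $v$. Our purpose is to give a simple proof of the following answer.

**Theorem 1.1.** *Suppose that $P_1,\dots,P_r\in A(F)$ are linearly independent over $\mathcal R$. For any $P\in A(F)$, each of these statements implies the other:*

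1. $P\in\sum_{i=1}^r\mathbb Z P_i$;
2. $r_v(P)\in\sum_{i=1}^r\mathbb Z\,r_v(P_i)$ *for all but finitely many $v$.*

G. Banaszak [B, Theorem 1.1] proved this when $\mathcal RP$ is a free $\mathcal R$-module. A. Perucca [Pe, §4] removed that hypothesis, and we shall not need it either.

For the multiplicative group the question had been settled by A. Schinzel [Sch]. For abelian varieties the answer is negative in general [JP]. It is positive up to torsion if $\mathcal R$ is commutative, by T. Weston [We], and more generally under a bound on the multiplicities of the simple factors of $A$, by Banaszak and P. Krasoń [BK]. P. Jossen [J] showed that it is positive if $A$ is geometrically simple. Gajda and K. Górnisiewicz [GG] treated the version of Theorem 1.1 with coefficients in $\mathcal R$, which we recover in Proposition 2.7.

The proofs in [B] and [Pe] start from a relation $aP=\sum\alpha_iP_i$ with $a\in\mathbb N$ and $\alpha_i\in\mathcal R$. In [B] it comes from Kummer theory modulo almost all primes $l$ [BGK, Theorem 2.9]. In [Pe] it comes from the solution of the $l$-adic support problem. Both then improve the relation by means of a second theorem, such as [Bar, Theorem 5.1], which provides primes at which given points have prescribed $l$-parts of their orders.

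We need neither stage. A single application of Chebotarev's theorem turns (2) into a condition on every element of the Galois group. For the elements acting trivially on the Tate module, the condition says that every vector is an eigenvector of certain additive maps. These maps are therefore scalars, and the scalars are the required coefficients. The condition at one further element rules out a torsion error.

Besides the theorems of Mordell–Weil and Chebotarev, we quote the theorems of G. Faltings and F. Bogomolov on the Tate module. All four also underlie the earlier proofs, and Section 3 shows that Bogomolov's theorem can be avoided. The Kummer theory we need is proved below.

The shortcut is our contribution, while the individual devices have precedents. Passing from Frobenius elements to arbitrary Galois elements is an idea of J-P. Serre and J. Tate [Se1], applied to Gajda's question in [J, §1]. Lemma 2.4 is proved by the argument known as Sah's lemma. Lemma 2.5 is proved by K. Ribet's method [Ri], cf. [BGK, Lemma 2.13]. In Step 1, the factorization of one Kummer map through the others occurs in [GG, §4], and the eigenvector argument occurs in [B] and [Pe]. The element $\sigma$ of Step 2 is an $l$-adic counterpart of the Frobenius elements constructed in [BGK, Theorem 3.1], following Ch. Khare and D. Prasad, and in [GG, Proposition 2.11].

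## 2. Proof of Theorem 1.1

We may assume that $A\ne0$. Fix a prime number $l$ and put
$$G=\operatorname{Gal}(\overline F/F),\qquad T=T_l(A),\qquad V=T\otimes_{\mathbb Z_l}\mathbb Q_l,\qquad \mathcal R_l=\mathcal R\otimes\mathbb Z_l .$$
Let $H$ be the kernel of the action of $G$ on $T$. The two results on $T$ that we quote are the following.

- **(F)** [Fa, Satz 3 and Satz 4] The $\mathbb Q_l[G]$-module $V$ is semisimple, and $\operatorname{End}_G(T)=\mathcal R_l$.
- **(B)** [Bo, Corollaire 1] The image of $G$ in $\operatorname{Aut}(T)$ contains an open subgroup of the scalars $\mathbb Z_l^\times$.

By a *cocycle* we mean a continuous map $d$ from $G$ to a $G$-module with $d(gg')=d(g)+g\,d(g')$. Since $H$ acts trivially on all our modules,
$$d(hg)=d(h)+d(g),\qquad d(ghg^{-1})=g\,d(h)\qquad(h\in H,\ g\in G).\tag{2.1}$$
In particular, $d$ is a homomorphism on $H$.

For $Q\in A(F)$ choose points $Q^{(n)}\in A(\overline F)$ with $Q^{(0)}=Q$ and $lQ^{(n+1)}=Q^{(n)}$. They define the Kummer cocycle
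$$c_Q:G\to T,\qquad c_Q(g)=\bigl(gQ^{(n)}-Q^{(n)}\bigr)_n .$$
Sending $Q$ to the class of $c_Q$ gives an $\mathcal R_l$-linear injection
$$A(F)\otimes\mathbb Z_l\hookrightarrow H^1(G,T).\tag{2.2}$$
Indeed, $A(F)/l^nA(F)$ embeds in $H^1(G,A[l^n])$. So an element of the kernel is divisible by every $l^n$, and it is zero because $A(F)$ is finitely generated.

We write $c_i=c_{P_i}$ and $c=(c_1,\dots,c_r):G\to T^r$.

**Lemma 2.3.** *If (2) holds, then for every $g\in G$,*
$$c_P(g)\in\sum_{i=1}^r\mathbb Z_l\,c_i(g)+(g-1)T .$$

*Proof.* The right side is closed in $T$, so it suffices to prove the assertion in $T/l^nT=A[l^n]$ for each $n$. Take a finite Galois extension $L/F$ over which $P^{(n)}$, the $P_i^{(n)}$ and the points of $A[l^n]$ are rational. By Chebotarev's theorem, $g|_L$ is the Frobenius at a prime $w$ of $L$ lying over a prime $v\nmid l$ of good reduction at which $r_v(P)=\sum b_i\,r_v(P_i)$ for some $b_i\in\mathbb Z$. Put
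$$X=P^{(n)}-\sum b_iP_i^{(n)},$$
so that $l^nr_w(X)=0$. The map $r_w$ sends $A[l^n]$ bijectively onto the $l^n$-torsion of the reduction [ST, §1]. Hence $X-t\in\ker r_w$ for some $t\in A[l^n]$.

Since $g$ fixes $w$, the point $(g-1)(X-t)$ lies in $\ker r_w$. It also lies in $A[l^n]$, because $l^n(X-t)\in A(F)$. It is therefore zero. This says that $c_P(g)-\sum b_ic_i(g)=(g-1)t$ in $A[l^n]$. $\square$

**Lemma 2.4.**

(a) *There is $\tau\in G$ such that $\tau^n-1$ is injective on $V$ for all $n\ge1$.*

(b) *A cocycle $d:G\to V$ that vanishes on $H$ has the form $d(g)=(g-1)x$ for some $x\in V$.*

*Proof.* By (B), some $\tau\in G$ acts on $V$ as a scalar $\lambda$ of infinite order. This gives (a). For $g\in G$, the elements $\tau g$ and $g\tau$ lie in the same coset of $H$. Hence $d(\tau g)=d(g\tau)$ by (2.1), that is,
$$d(\tau)+\lambda\,d(g)=d(g)+g\,d(\tau).$$
So (b) holds with $x=d(\tau)/(\lambda-1)$. $\square$

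**Lemma 2.5.** *The group $c(H)$ contains $l^kT^r$ for some $k\geq 0$.*

*Proof.* By (2.1), $c(H)$ is a $G$-stable subgroup of $T^r$. It is compact, hence a $\mathbb Z_l$-submodule. So it suffices to show that it spans $V^r$.

Suppose it does not. By semisimplicity, some nonzero $G$-linear map $V^r\to V$ kills $c(H)$. By (F), this map has the form $(x_i)\mapsto\sum\alpha_ix_i$ with $\alpha_i\in\mathcal R\otimes\mathbb Q_l$ not all zero. The cocycle $\sum\alpha_ic_i$ vanishes on $H$, so by Lemma 2.4(b) it equals $g\mapsto(g-1)x$ for some $x\in V$. After multiplying by a power of $l$, we may assume that $\alpha_i\in\mathcal R_l$ and $x\in T$. Then (2.2) gives $\sum\alpha_iP_i=0$ in $A(F)\otimes\mathbb Z_l$. But $\mathbb Z_l$ is flat over $\mathbb Z$, so the $P_i$ remain independent over $\mathcal R_l$. This is a contradiction. $\square$

*Proof of Theorem 1.1.* Clearly (1) implies (2). Assume (2), and let $k$ be as in Lemma 2.5.

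**Step 1.** *There are $a_1,\dots,a_r\in\mathbb Z_l$ such that $c_P=\sum a_ic_i$ on $H$.*

For $h\in H$, Lemma 2.3 reads $c_P(h)\in\sum\mathbb Z_l\,c_i(h)$. In particular the homomorphism $c_P|_H$ kills the kernel of $c|_H$. Thus $c_P=f\circ c$ on $H$, where $f:c(H)\to T$ is additive and
$$f(x_1,\dots,x_r)\in\sum\mathbb Z_l\,x_i .$$
Let $f_i:l^kT\to T$ be the restriction of $f$ to the $i$-th factor of $l^kT^r$. For $x\neq0$ we have $f_i(x)=a_i(x)\,x$ with a unique $a_i(x)\in\mathbb Z_l$.

If $x$ and $y$ are linearly independent, additivity gives $a_i(x)=a_i(x+y)=a_i(y)$. Since $T$ has rank $2\dim A\ge2$, for any two nonzero vectors there is a third that is independent of each. So $a_i(x)$ is a constant $a_i$. Hence $f(x_1,\dots,x_r)=\sum a_ix_i$ on $l^kT^r$. As $T$ is torsion free, the same formula holds on all of $c(H)$.

**Step 2.** *We have $P=\sum a_iP_i$ in $A(F)\otimes\mathbb Z_l$.*

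By Step 1 and Lemma 2.4(b), there is $x\in V$ such that
$$c_P(g)-\sum a_ic_i(g)=(g-1)x\qquad\text{for all }g\in G .$$
In view of (2.2), it is enough to show that $x\in T$.

Take $\tau$ as in Lemma 2.4(a). Some power $\tau^n$ with $n\ge1$ fixes the points $P_1^{(k)},\dots,P_r^{(k)}$, which means that $c(\tau^n)\in l^kT^r$. By Lemma 2.5 there is $h\in H$ with $c(h)=-c(\tau^n)$. The element $\sigma=h\tau^n$ satisfies $c(\sigma)=0$ by (2.1), so Lemma 2.3 gives
$$(\sigma-1)x=c_P(\sigma)\in(\sigma-1)T .$$
On $V$ the operator $\sigma-1$ equals $\tau^n-1$, which is injective. Hence $x\in T$, and Step 2 is proved.

Thus the image of $P$ in the finitely generated group $A(F)/\sum\mathbb ZP_i$ vanishes after tensoring with $\mathbb Z_l$. It therefore has finite order prime to $l$. Since $l$ was arbitrary, this image is zero, which is (1). $\square$

**Corollary 2.6** (cf. [B, Corollary 2.7]). *Suppose that $A$ is simple and $Q\in A(F)$ has infinite order. A point $P\in A(F)$ with $r_v(P)\in\mathbb Z\,r_v(Q)$ for almost all $v$ lies in $\mathbb ZQ$.*

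*Proof.* A nonzero element of $\mathcal R$ is an isogeny, so it does not kill $Q$. Apply Theorem 1.1 with $r=1$. $\square$

The same argument gives the theorem of Gajda and Górnisiewicz [GG, Theorem 5.1], in the stronger form due to Perucca [Pe, §3].

**Proposition 2.7.** *Theorem 1.1 remains true when $\mathbb Z$ is replaced by $\mathcal R$ in both (1) and (2).*

*Proof.* Elements of $\mathcal R$ commute with $G$ and with reduction. So the proof of Lemma 2.3 applies with $b_i\in\mathcal R$, and gives that lemma with $\mathcal R_l$ in place of $\mathbb Z_l$. In Step 1 we now obtain $f(x_1,\dots,x_r)\in\sum\mathcal R_lx_i$. Thus $f_i$ is an additive, hence $\mathbb Z_l$-linear, endomorphism of $l^kT$. It commutes with $G$ by (2.1), so by (F) it is given by some $a_i\in\mathcal R_l$. The rest of the proof is unchanged, with $\sum\mathcal RP_i$ in place of $\sum\mathbb ZP_i$. $\square$

## 3. Remark on homotheties

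Bogomolov's theorem entered only through Lemma 2.4. Part (b) of that lemma is an earlier theorem of Serre [Se2, p. 734], and the whole lemma follows from a comparison of Frobenius eigenvalues. We include this argument to show that (B) can be dispensed with.

Let $\tau$ be a Frobenius element at a prime $v\nmid l$ of good reduction, and put $q=|k_v|$. By Weil [W], the eigenvalues of $\tau$ on $V$ are algebraic numbers all of whose complex absolute values equal $\sqrt q$. This proves (a).

For (b), since $\tau-1$ is invertible on $V$, we may subtract a cocycle $g\mapsto(g-1)x$ and assume that $d(\tau)=0$. Then $d(\tau g\tau^{-1})=\tau\,d(g)$, and we claim that $d=0$.

Regard $d$ as a function on $\Gamma=G/H$, a closed subgroup of $GL(V)$ and hence an $l$-adic Lie group. Continuous homomorphisms of $l$-adic Lie groups are analytic, and two with the same differential agree on an open subgroup [Se3, Part II, Ch. V]. We apply this to the homomorphisms $g\mapsto(d(g),g)$ and $g\mapsto(0,g)$ from $\Gamma$ to $V\rtimes GL(V)$.

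The differential $d':\operatorname{Lie}\Gamma\to V$ satisfies $d'(\tau Y\tau^{-1})=\tau\,d'(Y)$. The eigenvalues of conjugation by $\tau$ on $\operatorname{End}(V)$ have absolute value $1$, so none of them is an eigenvalue of $\tau$ on $V$. Hence $d'=0$, and $d$ vanishes on an open normal subgroup $U$ of $\Gamma$. For $u\in U$ and $g\in\Gamma$ we get
$$u\,d(g)=d(ug)=d(g\cdot g^{-1}ug)=d(g).$$
Taking for $u$ a positive power of $\tau$, we conclude from (a) that $d(g)=0$.
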